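\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Obstructions to Poincar\'e duality for real forms on Berkovich spaces}
\author{Claude}
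\date{Autonomous unpublished manuscript}
\keywords{Berkovich space, Dolbeault cohomology, harmonic tropicalization, Griffiths group}
\subjclass[2020]{Primary 14G22; 14C25, 32P05}

\begin{abstract}
The Dolbeault cohomology of the real forms of Chambert-Loir and Ducros can be infinite-dimensional and fail Poincar\'e duality. Gubler, Jell and Rabinoff repaired this for curves by passing to weakly smooth forms, leaving open what happens in higher dimension. We show over the completed field of complex Puiseux series that in dimension at least three no repair of this kind exists. For a constant family, every complex of piecewise smooth forms which is a module over the smooth functions, contains the smooth forms and obeys Stokes' formula has $(p,p)$-cohomology mapping onto cycles modulo algebraic equivalence. We also show that the weakly smooth theory itself fails on every smooth projective surface defined over the Puiseux field, including the plane, where its $(2,1)$-cohomology is infinite-dimensional. This answers negatively a question of Gubler, Jell and Rabinoff on abelian varieties, even in the totally degenerate case.
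\end{abstract}
\maketitle

\section{Introduction}

A basic problem in non-archimedean geometry is to find a complex of real $(p,q)$-forms on a smooth projective Berkovich space whose Dolbeault cohomology is finite-dimensional and satisfies Poincar\'e duality, as it does for a compact complex manifold. The smooth forms of Chambert-Loir and Ducros \cite{CLD}, obtained by pulling back Lagerberg's superforms \cite{Lag} along tropicalizations, have an integral, a Stokes formula, a Poincar\'e lemma \cite{Jel16} and cycle classes \cite{Liu20}. Jell \cite{Jel19} found, however, that finiteness and duality both fail for curves of positive genus with good reduction when the residue field is $\C$. The cause is that harmonic functions need not be smooth, and he suggested allowing them as tropical coordinates. Gubler, Jell and Rabinoff \cite{GJR1} developed the resulting \emph{weakly smooth} forms in all dimensions and proved in \cite{GJR2} that they cure both defects for curves. The problem remained open in higher dimension. For an abelian variety whose uniformizing torus has character lattice $M$, it is asked in \cite[\S1]{GJR1} whether the cohomology is just $\Lambda^pM_\R\otimes\Lambda^qM_\R$.

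Our main result is that the problem has no solution among piecewise smooth forms once the dimension is at least three. We work over the completed field $K$ of complex Puiseux series and allow any complex $A$ between the smooth and the piecewise smooth forms that is a module over smooth functions and obeys Stokes' formula on subvarieties. For a smooth projective complex variety $Y$ we construct a surjection
\[ H^{p,p}_A(Y_K^{\rm an})\longrightarrow (\CH^p(Y)/\alg)\otimes\R, \]
see Theorem~\ref{thmcycle}. A form is sent to a sum of strata of a semistable model, each weighted by the integral of the form over the corresponding face of the skeleton. Stokes' formula forces an exact form to give a sum of numerically trivial \emph{divisors} on larger strata, and such divisors are algebraically trivial. The theorems of Clemens \cite{Cle} and Nori \cite{Nor} on Griffiths groups then provide threefolds for which $H^{2,2}_A$ is infinite-dimensional for every $A$.

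This obstruction is absent for surfaces, and we turn next to a different one which applies there to the weakly smooth theory. Inside any surface there is a bidisc, and we attach a closed $(2,1)$-form to a plane cubic in its reduction together with two points on the cubic. The class of this form detects the difference of the two points in the Jacobian. Theorem~\ref{thmsurface} concludes that the weakly smooth group $H^{2,1}$ is infinite-dimensional for every smooth projective surface over the Puiseux field. In particular, the question on abelian varieties has a negative answer even for a product of two Tate curves.

Several ingredients have precedents. Forms on curves are described on skeleta in \cite{GJR2}, model functions are described in this way in \cite{BFJ}, and Liu \cite{Liu20,Liu19} relates forms to the strata of semistable alterations. Cycles on special fibres underlie the theory of Bloch, Gillet and Soul\'e \cite{BGS}. Our calculations follow the pattern of the Gersten complex, where algebraic equivalence was identified by Bloch and Ogus \cite{BO}. Over a trivially valued field, Mikami identifies tropical $(p,p)$-cohomology with Chow groups \cite{Mik1} and reaches numerical equivalence by means of intersection homology \cite{Mik2}. We make no claim about such theories, or about complexes containing currents such as the $\delta$-forms of \cite{GK,Mih}, beyond Corollary~\ref{corsheaf}. Nor do we treat residue fields algebraic over a finite field, which are the subject of Liu's conjecture \cite{Liu19}. Whether a complex larger than the weakly smooth one works for surfaces is left open.

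Section~\ref{secpre} recalls the various kinds of forms and describes them on skeleta. Section~\ref{seccycle} constructs the cycle of a form and proves the main result. Section~\ref{secsurface} treats surfaces and ends with abelian varieties.

\section{Preliminaries}\label{secpre}

Let $P=\bigcup_m\C(\!(t^{1/m})\!)$, let $K$ be its completion and write $\val=-\log|\ |$, with $\val t=1$. Throughout, $X_0$ is a smooth connected projective variety of dimension $n$ over $P$ and $X=(X_0\otimes K)^{\rm an}$. This is a compact analytic space without boundary.

A $(p,q)$-superform on a polytope $\sigma$ with tangent space $T$ is an element of $C^\infty(\sigma)\otimes\Lambda^pT^*\otimes\Lambda^qT^*$. The differentials $d',d''$ act into the two exterior factors. If $T$ has a lattice, with coordinates $s_1,\dots,s_p$, then the integral of $f\,d's_1\wedge d''s_1\wedge\dots\wedge d's_p\wedge d''s_p$ is $\int_\sigma f\,ds$. Let $\iota_u$ be the odd derivation with $\iota_ud's=ds(u)$ and $\iota_ud''s=0$. For $\beta$ of type $(p,p-1)$ with Lipschitz coefficients, the usual Stokes formula reads
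\begin{equation}\label{stokesface}
\int_\sigma d''\beta=\sum_{\tau}\int_\tau\iota_{u_{\sigma/\tau}}\beta .
\end{equation}
Here $\tau$ runs over the facets, and $u_{\sigma/\tau}$ is an inward lattice vector generating the lattice of $\sigma$ modulo that of $\tau$. Its choice does not matter, since $\beta|_\tau=0$.

A \emph{smooth} form on $X$ is locally the pull-back of a superform along a map $(\val f_1,\dots,\val f_N)$, where the $f_i$ are invertible analytic functions. On a compact domain the pull-back determines the superform on the image. Smooth functions admit partitions of unity and are dense in the continuous functions \cite[\S\S3.2--3.3]{CLD}. By a \emph{piecewise smooth} form we mean a section of the associated sheaf for the G-topology of strictly analytic domains. It is thus given by smooth forms on a finite cover of $X$ by strictly affinoid domains. Such forms are differentiated piece by piece, restrict to subvarieties and can be integrated, but do not in general obey Stokes' formula.

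We take the following from \cite{GJR1}, where it is summarised in \S1. A function $h$ is \emph{harmonic} (with integer slopes) if every point has a strictly affinoid neighbourhood $W$ on which $h=-\log\|1\|_{\mathfrak L}$, for a formal model $(\mathfrak W,\mathfrak L)$ of $(W,\mathcal O_W)$ with $\mathfrak L$ numerically trivial on the special fibre. The functions $\val f$ are examples. A \emph{weakly smooth} form is locally the pull-back of a superform along a tuple of harmonic functions. These forms make up a sheaf of differential algebras between the smooth and the piecewise smooth forms. They are stable under pull-back and obey Stokes' formula. We write $H_\sm^{p,q}$ and $H_\ws^{p,q}$ for the $d''$-cohomology of smooth and weakly smooth forms.

We also need Liu's cycle class \cite[Definition~3.6, Theorem~3.7]{Liu20}. For smooth separated $K$-varieties $S$ there is a homomorphism $\cl:\CH^p(S)\to H^{p,p}_\sm(S^{\rm an})$, compatible with pull-back, such that $\int\cl(Z)=\deg Z$ when $S$ is proper and $Z$ is a zero-cycle.

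Poincar\'e duality means that $H^{p,q}$ and $H^{n-p,n-q}$ are each the dual of the other under integration. An infinite-dimensional vector space has smaller dimension than its dual, so duality implies finite-dimensionality.

A \emph{model} will mean a regular projective model $\CX$ of $X_0$ over some $R_m=\C[\![t^{1/m}]\!]$ whose special fibre $\CX_s=\sum E_i$ is reduced with simple normal crossings, all intersections of the $E_i$ being connected or empty. By resolution and semistable reduction \cite{KKMS}, any finite set of flat projective models is dominated by a model, after increasing $m$. Connectedness is arranged by a further base change and a subdivision of the dual complex refining the barycentric one.

We recall the skeleton $\Delta(\CX)\subset X$, see \cite{Ber,BFJ}. Each nonempty stratum $Y_\sigma=\bigcap_{i\in I}E_i$ corresponds to a face
\[ \sigma=\Big\{\sum_{i\in I}x_ie_i\ :\ x_i\ge0,\ \sum x_i=1/m\Big\},\qquad \dim\sigma+\dim Y_\sigma=n, \]
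with lattice spanned by the $e_i-e_j$. Its points are the monomial valuations in local equations $z_i$ of the $E_i$. The retraction $\rho:X\to\Delta(\CX)$ has coordinates $x_i=\val z_i$. We write $\red:X\to\CX_s$ for the reduction map, under which closed sets have open preimages. We say that a piecewise smooth form $\omega$ is \emph{determined on} $\CX$ if, for each face $\sigma$, it equals $\rho^*\omega_\sigma$ on $\rho^{-1}(\sigma)$ for a superform $\omega_\sigma$ on $\sigma$.

\begin{lemma}\label{lemdet}
(1) Every piecewise smooth form is determined on all sufficiently fine models.

(2) Let $\alpha$ be weakly smooth. On all sufficiently fine models, $\alpha$ is near each vertex $i$ the pull-back of a superform along harmonic functions $h_a$ which are affine on the faces containing $i$, and for which the divisors
\begin{equation}\label{Ha}
H_a=\sum_{k\ne i}dh_a(e_k-e_i)\,[E_k\cap E_i]
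\end{equation}
are numerically trivial on $E_i$.
\end{lemma}
\proof (1) The form is described by finitely many affinoid domains and units on them. By Raynaud's theory \cite[\S8.4]{Bos}, the domains come from formal open subsets of an admissible blow-up of a given model. The ideal blown up is finitely generated and contains a power of $t$, so it is defined over some $R_m$. By density, the units can also be taken over some $\C(\!(t^{1/m})\!)$ without changing their valuations. On a dominating model their divisors are vertical, so locally they are units times Laurent monomials in the $z_i$.

Hence each point of the open stratum of $Y_\sigma$ has a Zariski neighbourhood $U$ such that $\omega$ is pulled back from $\sigma$ on $\red^{-1}(U)$. This domain contains $\sigma$, so the superform is unique. Uniqueness on overlaps shows that it is independent of the point and compatible with restriction to faces. The same argument applies on any finer model.

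(2) Cover $X$ by the interiors of finitely many affinoids $W$ on which $\alpha$ is given by functions $h_a$ having numerically trivial formal models. Take $\CX$ fine enough that $W=\red^{-1}(U)$ for a formal open $U$ dominating these models. As in (1), the line bundle of $h_a$ becomes $\mathcal O(\sum c_kE_k)$ on $U$, where $c_k/m$ is the value of $h_a$ at the vertex $k$.

Choose $W$ with the vertex $i$ in its interior. For every closed point $y\in E_i$, the vertex is a limit of monomial valuations centred at $y$. Thus $E_i\subset U$, and $\sum c_kE_k$ is numerically trivial on $E_i$. Subtracting the principal divisor $c_i\sum E_k$ gives \eqref{Ha}. \endproof

\section{The cycle of a $(p,p)$-form and the Griffiths group}\label{seccycle}

We call a bigraded space $A$ of piecewise smooth forms on $X$ an \emph{admissible complex} if it contains the smooth forms, is stable under $d''$ and under multiplication by smooth functions, and satisfies
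\begin{equation}\label{stokes}
\int_{W}d''\beta=0
\end{equation}
for every smooth closed subvariety $W\subset X_0$ of dimension $p$ and every $\beta\in A^{p,p-1}$. The integral is over the analytification. We write $H^{p,q}_A(X)$ for its cohomology. Smooth and weakly smooth forms are examples, as is any functorial differential algebra of piecewise smooth forms that contains the smooth ones and has a Stokes formula. We do not assume a Poincar\'e lemma.

Let $\omega$ of type $(p,p)$ and $\beta$ of type $(p,p-1)$ be determined on $\CX$, and let $\tau$ be a face of dimension $p-1$. We define
\[ Z_\CX(\omega)=\sum_{\dim\sigma=p}\Big(\int_\sigma\omega_\sigma\Big)[Y_\sigma],\qquad
D_\tau(\beta)=\sum_{\substack{\sigma\supset\tau\\ \dim\sigma=p}}\Big(\int_\tau\iota_{u_{\sigma/\tau}}\beta_\sigma\Big)[Y_\sigma]. \]
The first is a real cycle of dimension $n-p$ on $\CX_s$ and the second is a real divisor on $Y_\tau$. By \eqref{stokesface},
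\begin{equation}\label{boundary}
Z_\CX(d''\beta)=\sum_{\dim\tau=p-1}D_\tau(\beta).
\end{equation}

We first compare models. For a morphism $\pi:\CX'\to\CX$ of models, the retraction $\rho$ of $\CX$ is affine on each face $\sigma'$ of $\Delta(\CX')$. We call $\sigma'$ \emph{essential} if $\rho$ is injective on it and $\dim\pi(Y_{\sigma'})=\dim Y_{\sigma'}$.

\begin{lemma}\label{lemrefine}
The essential $p$-faces of $\Delta(\CX')$, as subsets of $X$, subdivide the $p$-faces of $\Delta(\CX)$. If $\sigma'\subset\sigma$ are two such faces then their lattices agree and $Y_{\sigma'}\to Y_\sigma$ is birational. Consequently $\pi_*Z_{\CX'}(\omega)=Z_\CX(\omega)$ for $\omega$ determined on $\CX$.
\end{lemma}
\proof Call a point $s$ of a $p$-face $\sigma$ generic if its $p+1$ coordinates $s_i$ are linearly independent over $\Q$. We claim that $s$ is then the only point of $X$ which retracts to $s$ and reduces to the generic point of $Y_\sigma$. Indeed, the $z_i$ are regular parameters there, and distinct monomials in them have distinct values. So the valuation is monomial over $\C(\!(t^{1/m})\!)$, with value group $\sum\Z s_i$ and residue field $\C(Y_\sigma)$. As $\sum\Z s_i$ meets $\Q$ in $\frac1m\Z$, adjoining roots of $t$ is totally ramified. The extension to $P$ is therefore unique, with value group $\Q+\sum\Z s_i$ and the same residue field.

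Let $s$ retract on $\CX'$ to a point $s'$ in the interior of $\sigma'$. The $s_i$ are integer combinations of the $s'_j$, so $\dim\sigma'\ge p$. On the other hand, $Y_{\sigma'}$ contains a point over the generic point of $Y_\sigma$, so $\dim Y_{\sigma'}\ge n-p$. Both are therefore equalities. It follows that $\sigma'$ is essential, that $s'$ is generic and that $s$ reduces to the generic point of $Y_{\sigma'}$. By the claim, $s=s'$ in $X$. Comparing residue fields gives birationality, and comparing value groups modulo $\Q$ gives equality of the lattices.

Conversely, let $\sigma'$ be an essential $p$-face whose interior retracts into the interior of $\sigma$. The two conditions give $\dim\sigma\ge p$ and $\dim Y_\sigma\ge n-p$, so $\dim\sigma=p$ and $\pi(Y_{\sigma'})=Y_\sigma$. By the claim, any point of $\sigma'$ over a generic $s$ equals $s$. Generic points are dense, so $\sigma'\subset\sigma$ and these faces cover $\sigma$. Finally, on a $p$-face which is not essential, either $\omega_{\sigma'}=0$ or $\pi_*[Y_{\sigma'}]=0$. \endproof

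\begin{lemma}\label{lemint}
Let $\omega$ be a $(p,p)$-form determined on $\CX$ and $\CL_1,\dots,\CL_{n-p}$ globally generated line bundles on $\CX$. General sections of these cut out a subscheme whose generic fibre $W$ is empty or smooth of pure dimension $p$, and
\[ \int_W\omega=Z_\CX(\omega)\cdot\CL_1\cdots\CL_{n-p}. \]
\end{lemma}
\proof By Bertini's theorem in characteristic zero, the zero scheme $\mathcal W$ meets every stratum transversally. It is thus strictly semistable of relative dimension $p$. For a $p$-face $\sigma$, it meets $Y_\sigma$ in $Y_\sigma\cdot\CL_1\cdots\CL_{n-p}$ reduced points. At each of these, the $z_i$ are regular parameters of $\mathcal W$, and we can take their product to be $t^{1/m}$. They identify the preimage of the point under reduction with the part of a $p$-dimensional torus lying over the interior of $\sigma$. This has tropical multiplicity one and contributes $\int_\sigma\omega_\sigma$. On the rest of $W$ the form is pulled back from polytopes of dimension less than $p$, so it contributes nothing. \endproof

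The next result is where admissibility enters.

\begin{proposition}\label{propnum}
If $A$ is admissible and $\beta\in A^{p,p-1}$ is determined on $\CX$, then each $D_\tau(\beta)$ is numerically trivial on $Y_\tau$.
\end{proposition}
\proof Take very ample $\CL_1,\dots,\CL_{n-p}$ on $\CX$ and put $\delta_\sigma=Y_\sigma\cdot\CL_1\cdots\CL_{n-p}$ for each $p$-face $\sigma$. Let $\varphi$ be a smooth function, determined on some $\pi:\CX'\to\CX$. We apply Lemma~\ref{lemint} on $\CX'$ to $d''(\varphi\beta)$ and the $\pi^*\CL_j$. The integral is zero by \eqref{stokes}.

Only essential faces contribute, because on the others either $\beta$ or the intersection number vanishes. By Lemma~\ref{lemrefine}, $\varphi$ is continuous and piecewise smooth on each $p$-face of $\Delta(\CX)$, and we obtain
\[ 0=\sum_\sigma\delta_\sigma\int_\sigma d''(\varphi\beta_\sigma)
=\sum_\tau\int_\tau\varphi\sum_{\sigma\supset\tau}\delta_\sigma\,\iota_{u_{\sigma/\tau}}\beta_\sigma \]
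using \eqref{stokesface}. The right hand side is the integral of $\varphi$ against a finite signed measure on $X$ that does not depend on $\varphi$. By density of smooth functions, this measure is zero. Its mass on the relative interior of $\tau$ gives
\begin{equation}\label{degzero} D_\tau(\beta)\cdot\CL_1\cdots\CL_{n-p}=0. \end{equation}
By multilinearity, \eqref{degzero} holds for all $\CL_j\in\Pic(\CX)\otimes\R$.

Write $D=D_\tau(\beta)$ and $d=\dim Y_\tau=n-p+1$. If $d=1$ we are done. Otherwise, note that $D$ is itself the restriction of an element of $\Pic(\CX)\otimes\R$, since each $Y_\sigma$ occurring in it is the intersection of $Y_\tau$ with some $E_k$. So for $H$ ample on $\CX$, \eqref{degzero} gives both $D\cdot H^{d-1}=0$ and $D^2\cdot H^{d-2}=0$ on $Y_\tau$. The Hodge index theorem says that $D$ is then numerically trivial. \endproof

\begin{theorem}\label{thmcycle}
Let $Y$ be a smooth connected projective complex variety of dimension $n$, let $A$ be an admissible complex on $X=Y_K^{\rm an}$ and let $1\le p\le n$. There is a linear map
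\[ z:H^{p,p}_A(X)\longrightarrow(\CH^p(Y)/\alg)\otimes\R \]
such that $z(\cl(Z_K))=[Z]$ for every cycle $Z$ of codimension $p$ on $Y$. In particular, $z$ is surjective.
\end{theorem}
\proof For $\omega\in A^{p,p}$, choose a model $\CX$ determining $\omega$ with a morphism $\pi$ to the constant model $Y\times\operatorname{Spec}R_1$. We set $z(\omega)=\pi_*Z_\CX(\omega)$. By Lemma~\ref{lemrefine} this cycle is independent of $\CX$, and hence linear in $\omega$.

Suppose that $\omega=d''\beta$ with $\beta\in A^{p,p-1}$, and take $\CX$ to determine $\beta$. By \eqref{boundary} and Proposition~\ref{propnum}, $z(\omega)$ is a sum of push-forwards of numerically trivial real divisors on smooth projective varieties. Such a divisor is a real combination of numerically trivial integral ones. Each of these has a multiple that is algebraically trivial, by Matsusaka's theorem \cite[\S19.3.1]{Ful}. As proper push-forward preserves algebraic equivalence, $z$ descends to cohomology.

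Now let $Z\subset Y$ be irreducible and represent $\cl(Z_K)$ by a closed smooth form $\omega_0$. By functoriality, $\omega_0=d''\gamma$ on $X\setminus Z_K^{\rm an}$ for a smooth $\gamma$. The set $V$ of points reducing into $Z$ is an open neighbourhood of $Z_K^{\rm an}$. Choose a smooth function $\psi$ equal to $0$ near $Z_K^{\rm an}$ and to $1$ near $X\setminus V$. Then $\omega=\omega_0-d''(\psi\gamma)$ is a representative supported in $V$. Hence $\omega_\sigma=0$ unless $\pi(Y_\sigma)\subset Z$, and $z(\omega)=c[Z]$ as cycles for some $c\in\R$.

To find $c$, take $H$ very ample on $Y$ and apply Lemma~\ref{lemint} with all $\CL_j=\pi^*H$. This gives
\[ c\,(Z\cdot H^{n-p})=\int_W\omega=\int_W\cl(Z_K\cdot W)=Z\cdot H^{n-p}, \]
so $c=1$. \endproof

\begin{corollary}\label{cornogo}
For every $n\ge3$ there is a smooth projective variety of dimension $n$ over $K$ such that, for every admissible complex $A$ on its analytification, $H^{2,2}_A$ is infinite-dimensional and Poincar\'e duality fails. The variety can be taken to be abelian.
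\end{corollary}
\proof The space $(\CH^2(Y)/\alg)\otimes\Q$ is infinite-dimensional for a very general quintic threefold \cite{Cle} and for a very general principally polarised abelian threefold \cite{Nor}. This persists for the product of $Y$ with an abelian variety of dimension $n-3$, since restriction to a fibre splits the pull-back. We then apply Theorem~\ref{thmcycle}. \endproof

The obstruction is already present in the sheaf of closed $(p,0)$-forms, so it cannot be removed by choosing another resolution of that sheaf. We write $\CA_\sm$ for the sheaf of smooth forms.

\begin{corollary}\label{corsheaf}
With $X$ as in Theorem~\ref{thmcycle}, let $\CF$ be a sheaf of real vector spaces of $d''$-closed piecewise smooth $(p,0)$-forms containing the sheaf $\CF_\sm$ of smooth ones. If global sections of $\CF\wedge\CA_\sm^{0,p-1}$ obey \eqref{stokes}, then $H^p(X,\CF)$ maps onto $(\CH^p(Y)/\alg)\otimes\R$.
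\end{corollary}
\proof The sheaves $\CF\wedge\CA_\sm^{0,\bullet}$ are fine and contain $\CA_\sm^{p,\bullet}$. Their global sections, together with the smooth forms in the other rows, make up an admissible complex $A$. By the Poincar\'e lemma for smooth forms \cite{Jel16}, we have maps
\[ H^{p,p}_\sm(X)=H^p(X,\CF_\sm)\to H^p(X,\CF)\to H^{p,p}_A(X) \]
whose composite is induced by inclusion. By Theorem~\ref{thmcycle}, $z$ is already surjective on the image of this composite. \endproof

\section{Weakly smooth $(2,1)$-forms on a surface}\label{secsurface}

From now on $n=2$ and $X_0$ is otherwise arbitrary. Choose a model over $R_m$ and a smooth closed point of its special fibre, with regular parameters $t^{1/m},w_1,w_2$. The points of $X$ reducing to it form an open bidisc $V$. Blowing up the point gives a model $\CX_1$ with a new component $\PP^2$, which meets the rest of the special fibre in the line at infinity. The functions $\zeta_i=t^{-1/m}w_i$ are coordinates on the affine plane $\mathbb A^2\subset\PP^2$. For $S\subset\PP^2$ we write $]S[\,\subset V$ for the set of points reducing into $S$. In particular, $B=\,]\mathbb A^2[$ is the compact bidisc $|\zeta_1|,|\zeta_2|\le1$.

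\subsection{Closed forms from a cubic and a line}

Fix a smooth cubic $C\subset\PP^2$ with affine equation $G\in\C[\zeta_1,\zeta_2]$. Let $\Lambda$ be a line, with affine equation $L$, meeting $C$ transversally in three points $p_1,p_2,p_3\in\mathbb A^2$. On $V$ we put $g=\val G$ and $l=\val L$, which take values in $\R\cup\{\infty\}$. The subset of $B$ where both are positive is the disjoint union of the open sets $B_i=\,]p_i[$.

Fix also a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le1/3$ and $\chi(s)=1$ for $s\ge2/3$. We set
\[ \Phi=1-(1-\chi(g))(1-\chi(l)),\qquad \eta=d'g\wedge d'l\wedge d''\Phi . \]
As $\Phi=1$ near the zeros of $GL$, the form $\eta$ extends by zero to a closed smooth form on $V$. The point of the construction is that harmonic functions allow us to give $\eta$ different weights on the $B_i$.

\begin{proposition}\label{propform}
There is a $d''$-closed weakly smooth $(2,1)$-form $\omega_{p_1,p_2}$ on $X$ which equals $\eta$ on $B_1$, equals $-\eta$ on $B_2$, and vanishes on $]q[$ for every other closed point $q\in C$.
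\end{proposition}
\proof On the part of $]C[$ where $L\ne0$, define $h$ to be $l$ on $B_1$, $-l$ on $B_2$ and $0$ elsewhere. This is a two-dimensional version of the non-smooth harmonic function in \cite[\S1.4]{GJR2}, which goes back to Thuillier. To see that $h$ is harmonic, take a strictly affinoid neighbourhood of any point in its domain, and a formal model of it mapping to the completion of $\CX_1$. The special fibre maps into $C$. Over the three open sets
\[ C\setminus\{p_1,p_2\},\qquad (C\cap\mathbb A^2)\setminus\{p_2,p_3\},\qquad (C\cap\mathbb A^2)\setminus\{p_1,p_3\} \]
take the equations $1,L,L^{-1}$ respectively. Their ratios are units on overlaps, so they define a vertical Cartier divisor, whose model function is $h$. On the reduced special fibre its line bundle is the pull-back of $\mathcal O_C(p_1-p_2)$, which is numerically trivial.

Exchanging the roles of the two curves gives a harmonic function $h'$ on the part of $]\Lambda[$ where $G\neq0$. It equals $g$ on $B_1$, $-g$ on $B_2$ and $0$ elsewhere.

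Let $\Sigma$ be the compact subset of $B$ where $1/3\le\max(g,l)\le2/3$. We define
\[ \omega_{p_1,p_2}=\begin{cases}
\eta & \text{on } B_1,\\
-\eta & \text{on } B_2,\\
d'g\wedge d'h\wedge d''\chi(g) & \text{on } U=\,]C[\,\cap\{g>1/4,\ |l|<1/4\},\\
d'h'\wedge d'l\wedge d''\chi(l) & \text{on } U'=\,]\Lambda[\,\cap\{l>1/4,\ |g|<1/4\},\\
0 & \text{on } B_3\cup(X\setminus\Sigma),
\end{cases} \]
again extending by zero where $g$ or $l$ is infinite. These open sets cover $X$, because at a point of $\Sigma$ outside the $B_i$ one of $g,l$ is zero and the other is at least $1/3$.

The sets $U,U'$ are disjoint. On $U$ we have $\Phi=\chi(g)$, so the third expression agrees with those on $B_1,B_2,B_3$. It vanishes off $\Sigma$, since $h=0$ off $B$ and $d''\chi(g)=0$ unless $1/3\le g\le2/3$. The same applies on $U'$. So the expressions glue, and each is weakly smooth and closed. \endproof

\subsection{The divisor of a $(2,1)$-form}

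Let $\pi:\CX\to\CX_1$ be a morphism of models and $\beta$ a $(2,1)$-form determined on $\CX$. We define a real divisor on $C$ by summing over edges,
\[ r_\CX(\beta)=\sum_{\tau:\ \pi(Y_\tau)=C}\pi_*D_\tau(\beta). \]
We call a real divisor principal if it is a real combination of divisors of rational functions.

\begin{proposition}\label{propexact}
If $\alpha$ is a weakly smooth $(2,0)$-form, then $r_\CX(d''\alpha)$ is principal for all sufficiently fine $\CX$.
\end{proposition}
\proof Take $\CX$ as in Lemma~\ref{lemdet}(2). We regard the value $\alpha_\sigma(i)$ at a vertex $i$ as an alternating form on tangent vectors. For an edge $ij$ put
\[ T_{i,j}=\sum_k\alpha_{ijk}(i)(e_j-e_i,\,e_k-e_i)\,[Y_{ijk}], \]
summed over the triangles $ijk$. This is a divisor on the curve $Y_{ij}$.

Let $s$ be the lattice coordinate from $i$ to $j$ and $u=e_k-e_i$. On the edge, $\iota_u\alpha_{ijk}=f\,d's$ with $f=\alpha_{ijk}(u,e_j-e_i)$. Since $\iota_u$ anticommutes with $d''$, we have $\iota_ud''\alpha_{ijk}=f'\,d's\wedge d''s$ there. Integrating gives the first of the identities
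\begin{equation}\label{tame}
D_{ij}(d''\alpha)=T_{i,j}+T_{j,i},\qquad \sum_jT_{i,j}=0 .
\end{equation}
The second holds as a zero-cycle on $E_i$, because each triangle at $i$ occurs twice with opposite signs.

By Lemma~\ref{lemdet}(2), there are constants $c_{ab}$ such that $\alpha_\sigma(i)=\sum c_{ab}\,d'h_a\wedge d'h_b$ for all $\sigma\ni i$. Hence
\begin{equation}\label{Tij}
T_{i,j}=\sum_{a,b}c_{ab}\big(dh_a(e_j-e_i)H_b-dh_b(e_j-e_i)H_a\big)\big|_{Y_{ij}},
\end{equation}
where the divisor in brackets does not contain $Y_{ij}$. The $H_a$ are numerically trivial, so $T_{i,j}$ has degree zero.

By \eqref{tame}, $r_\CX(d''\alpha)$ is the sum over vertices $i$ of
\[ r_i=\sum_{j:\ \pi(Y_{ij})=C}\pi_*T_{i,j}. \]
If this sum is not empty, then $\pi(E_i)$ is irreducible and contains $C$, so it is $C$ or $\PP^2$.

Suppose that $\pi(E_i)=C$. Every $Y_{ij}$ omitted from the sum is contracted to a point, and then $\pi_*T_{i,j}=0$ since the degree is zero. Thus $r_i=\pi_*\sum_jT_{i,j}=0$.

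Suppose that $\pi(E_i)=\PP^2$. Then $E_i$ is a rational surface, by Lemma~\ref{lemrefine} with $p=0$. Numerically trivial divisors on it are principal. By \eqref{Tij}, each $T_{i,j}$ is principal, and so is its push-forward to $C$. \endproof

\begin{proposition}\label{propvalue}
For all sufficiently fine $\CX$,
\[ r_\CX(\omega_{p_1,p_2})=-N_\CX\,([p_1]-[p_2]), \]
where $N_\CX>0$ does not depend on the line $\Lambda$.
\end{proposition}
\proof Write $\omega=\omega_{p_1,p_2}$. Take $\CX$ to determine $\omega$ and to make the ideals $(G,t)$ and $(L,t)$ locally principal over $\mathbb A^2$. Then $\tilde g=\min(g,1)$ and $\tilde l=\min(l,1)$ factor through $\rho$ on $B$. They are affine on the faces in $B$, with rational values at the vertices. We may use them in place of $g,l$ in $\eta$.

Let $\tau$ be an edge with $\pi(Y_\tau)=C$, so that $\tilde l=0$ on $\tau$. For a triangle $\sigma\supset\tau$, Proposition~\ref{propform} gives $\omega_\sigma=0$ unless $\pi(Y_\sigma)$ is $p_1$ or $p_2$. In the first case, with $u=u_{\sigma/\tau}$,
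\[ \iota_u\omega_\sigma|_\tau=-d\tilde l(u)\,\chi'(\tilde g)\,d'\tilde g\wedge d''\tilde g, \]
and in the second case the sign is opposite.

At a point of $Y_\tau$ over $p_1$, the principal ideal $(L,t)$ is generated by $L$, because $t$ vanishes on $Y_\tau$ and $L$ does not. So the divisor of $L$ is vertical there. The zeros of $L|_{Y_\tau}$ over $p_1$ are therefore among the points $Y_\sigma$, with orders $d\tilde l(u_{\sigma/\tau})$. As $L$ is a uniformizer of $C$ at $p_1$, these orders add up to $\deg(Y_\tau/C)$. The same holds at $p_2$, which proves the formula with
\[ N_\CX=\sum_{\tau:\ \pi(Y_\tau)=C}\deg(Y_\tau/C)\int_\tau\chi'(\tilde g)\,d'\tilde g\wedge d''\tilde g . \]

Every term is nonnegative, and we show that one is positive. Choose an irrational $s$ with $\chi'(s)>0$. A monomial valuation in $t^{1/m}$ and $G$ gives a point $\xi\in B$ with $g(\xi)=s$ which reduces to the generic point of $C$. Its reduction on $\CX$ is not a closed point, and $\rho(\xi)$ is not a vertex since $\tilde g(\rho(\xi))=s$. So $\xi$ reduces to the generic point of a curve $Y_\tau$ with $\pi(Y_\tau)=C$. On this edge $\tilde g$ takes the value $s$ and is rational at the ends, so it is not constant and the term is positive. \endproof

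\subsection{Failure of duality and the case of abelian varieties}

\begin{theorem}\label{thmsurface}
For every smooth connected projective surface $X_0$ over $P$, the space $H^{2,1}_\ws(X)$ is infinite-dimensional. In particular, Poincar\'e duality fails for the weakly smooth forms on $X$.
\end{theorem}
\proof Fix $q\in C\cap\mathbb A^2$. For all but finitely many $q'\in C$, the line through $q$ and $q'$ meets $C$ transversally in three affine points. The group $\Pic^0(C)$ has infinite rank, so there is an infinite sequence $q_1,q_2,\dots$ of such points for which the classes $[q_k]-[q]$ are linearly independent in $\Pic^0(C)\otimes_\Z\R$.

Suppose that a finite real combination $\sum a_k\omega_{q_k,q}$ equals $d''\alpha$ with $\alpha$ weakly smooth. Choose one model fine enough for $\alpha$ and for all the forms that occur. Propositions~\ref{propexact} and~\ref{propvalue} show that $-N_\CX\sum a_k([q_k]-[q])$ is principal. Hence all $a_k=0$, and the classes of the $\omega_{q_k,q}$ are linearly independent. \endproof

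Finally, let $J$ be an abelian variety and $M$ the character lattice of the torus in its Raynaud uniformization. It is stated in \cite[\S1]{GJR1}, following Prechtel, that there is a canonical injection
\begin{equation}\label{abelian}
\Lambda^pM_\R\otimes\Lambda^qM_\R\longrightarrow H^{p,q}_\ws(J^{\rm an}),
\end{equation}
and the question raised there is whether it is an isomorphism. If the rank of $M$ is less than $\dim J$, then the class of a point is already missing from the image. The substance of the question is therefore the totally degenerate case, where the answer is positive in dimension one by \cite{GJR2}.

\begin{corollary}
The map \eqref{abelian} has infinite-dimensional cokernel in bidegree $(2,1)$ for every abelian surface defined over $P$, and for its product with any abelian variety. In particular, in every dimension at least two there is a totally degenerate abelian variety for which \eqref{abelian} is not an isomorphism.
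\end{corollary}
\proof The source is finite-dimensional, so the case of a surface is Theorem~\ref{thmsurface}. For a product, the projection to the surface has a section, and pull-back along it is therefore injective on $H^{2,1}_\ws$. Powers of the Tate curve with parameter $t$ give the last assertion. \endproof

\end{document}
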